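\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of dynamical localization]{A short proof of dynamical
localization for Dirac particles in dominating magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbaroux, Mehringer, Stockmeyer and Taarabt proved dynamical localization
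for planar massless Dirac operators whose radial magnetic potential $A$
dominates the radial electric potential $V$ at infinity. We derive their
theorem from one integration by parts and one absorption argument, without
using eigenfunctions. The proof needs only that $A$ and $V$ are continuous
and that $|A|-|V|\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Low-energy charge carriers in graphene behave like massless Dirac particles,
and electric barriers alone confine them poorly. A magnetic field changes
this. For rotationally symmetric fields it was proposed in \cite{GMR} that
confinement is decided by which of the two potentials is larger at infinity.
The dynamical form of this prediction in the confining regime is a theorem of
Barbaroux, Mehringer, Stockmeyer and Taarabt \cite{BMST}. The purpose of this
note is to give a short and elementary proof of it.

We begin with the setting of \cite{BMST}. Let $A$ and $V$ be real functions
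on $\R^+=(0,\infty)$, write $r=|\bx|$, and consider in $L^2(\R^2,\C^2)$ the
operator
\begin{equation*}
 H=\boldsymbol{\sigma}\cdot(-i\nabla-\bA)+V(r),\qquad
 \bA(\bx)=\frac{A(r)}{r}\begin{pmatrix}-x_2\\x_1\end{pmatrix},
\end{equation*}
where $\boldsymbol{\sigma}=(\sigma_1,\sigma_2)$ and
\begin{equation*}
 \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 \sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation*}
As in \cite{BMST}, the fields are understood to be locally regular enough for
$H$ to be essentially self-adjoint on $C_0^\infty(\R^2,\C^2)$; see
\cite{Chernoff}. Polar coordinates and Fourier series in the angle give a
unitary map $\U$ from $L^2(\R^2,\C^2)$ onto
$\bigoplus_{j\in\Z}L^2(\R^+,\C^2)$ such that (see \cite{Thaller})
\begin{equation}\label{eq:sum}
 \U H\U^*=\bigoplus_{j\in\Z}h_j,\qquad
 \U\,|\bx|\,\U^*=\bigoplus_{j\in\Z}r .
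\end{equation}
Here $h_j$ is self-adjoint, its domain $\mathcal{D}(h_j)$ contains
$C_0^\infty(\R^+,\C^2)$, and on the latter space it acts as the differential
expression
\begin{equation}\label{eq:tau}
 \tau_j=-i\sigma_2\partial_r+\sigma_1\Big(A-\frac{m_j}{r}\Big)+V,
 \qquad m_j=j+\tfrac12 .
\end{equation}
No other property of $h_j$ will be used. We write $P_I(T)$ for the spectral
projection of a self-adjoint operator $T$ onto an interval $I$.

For regular potentials, the larger of which diverges at infinity, there are
two regimes. If $\limsup_{r\to\infty}|A/V|<1$, the spectrum of each $h_j$ is
absolutely continuous \cite{SY} and wave packets spread ballistically
\cite{MS2}. If $\limsup_{r\to\infty}|V/A|<1$, each $h_j$ has discrete
spectrum, but the eigenvalues of $H$ can be dense \cite{MiS,Thaller,MS1}.
Pure point spectrum by itself does not keep the moments of the position
bounded in time \cite{RJLS}. In \cite[Theorem~1.1]{BMST} they are shown to
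stay bounded, for states of bounded energy with enough angular regularity,
provided that
\begin{equation}\label{eq:old}
 A,V\in C^1(\R^+,\R),\quad \lim_{r\to\infty}|A|=\infty,\quad
 \limsup_{r\to\infty}\Big|\frac{V}{A}\Big|<1,\quad
 \lim_{r\to\infty}\frac{A'}{A^2}=0 .
\end{equation}

The proof in \cite{BMST} expands the state in eigenfunctions of the $h_j$. It
counts them with Bargmann's inequality and controls their tails with an Agmon
estimate; both steps pass through the square of a Dirac operator. A second
approach was developed by C\'ardenas, Hundertmark, Stockmeyer and Wugalter
\cite{CHSW} for Schr\"odinger operators, and by C\'ardenas, Pavez and
Stockmeyer \cite{CPS} for Dirac operators with $A$ asymptotic to a power of
$r$. Following \cite{BFS,Griesemer}, these authors prove decay of the
spectral projection itself, by means of a comparison operator with a spectral
gap and an integral representation of the projection. Their results also
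cover perturbations that break the symmetry, which we do not consider.

We too estimate the whole projection, but directly from the first-order
expression \eqref{eq:tau}. No eigenvalue count, comparison operator or
resolvent is needed. Moreover, $A$ is never differentiated, and the following
assumption is enough.

\begin{hypothesis}\label{hyp}
The functions $A,V:\R^+\to\R$ are continuous, and
\begin{equation*}
 |A(r)|-|V(r)|\to\infty\quad\text{as}\quad r\to\infty .
\end{equation*}
\end{hypothesis}

\begin{theorem}\label{thm}
Assume Hypothesis~\ref{hyp}. For every $\kappa>0$ and every bounded interval
$I\subset\R$ there is a constant $C$ such that, for all
$\psi\in L^2(\R^2,\C^2)$ with $\U\psi=\bigoplus_{j\in\Z}\vp_j$,
\begin{equation}\label{eq:main}
 \sup_{t\in\R}\big\||\bx|^{\kappa/2}\,\e^{-itH}P_I(H)\psi\big\|^2
 \le C\sum_{j\in\Z}(1+|j|)^\kappa\norm{\vp_j}^2 .
\end{equation}
In particular, the left side is finite whenever
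$\sum_{j\in\Z}|j|^\kappa\norm{\vp_j}^2<\infty$.
\end{theorem}

This contains \cite[Theorem~1.1]{BMST}. Indeed, under \eqref{eq:old} there is
a $q<1$ with $|A|-|V|\ge(1-q)|A|$ for large $r$, so Hypothesis~\ref{hyp}
holds.

\section{Proof of the main theorem}\label{sec:main}

The argument runs as follows. The matrix $\sigma_1$ anticommutes with
$\sigma_2$, so the term $\sigma_1A$ in \eqref{eq:tau} acts as a mass. Beyond
a radius $R_j$ of order $|j|$ this mass outweighs the electric potential, the
centrifugal term and the energy together. In Section~\ref{sec:lower} this
gives a lower bound for $\tau_j$ on functions supported beyond $R_j$. In
Section~\ref{sec:decay} we deduce that $P_I(h_j)$ decays exponentially there,
with constants independent of $j$. The theorem then follows by summing over
$j$.

Fix $E>0$ with $I\subset[-E,E]$. By Hypothesis~\ref{hyp} there is an $R\ge1$
such that $|A|-|V|\ge E+2$ on $[R,\infty)$. Set
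\begin{equation*}
 R_j:=R+|j|,\qquad d_j(r):=(r-R_j)_+ ,
\end{equation*}
where $x_+=\max\{x,0\}$. Since $|m_j|\le R_j$, we have
\begin{equation}\label{eq:mass}
 |A(r)|-|V(r)|-\frac{|m_j|}{r}\ge E+1\qquad\text{for all } r\ge R_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $c_\kappa:=\sup_{x\ge0}(1+x)^\kappa\e^{-x}<\infty$. As $R_j\ge1$, we have
$r\le R_j(1+d_j(r))$, and hence
$r^\kappa\le c_\kappa R_j^\kappa\,\e^{d_j(r)}$. Lemma~\ref{lem:decay} below
states that $\norm{\e^{d_j/2}P_I(h_j)}\le2$. With \eqref{eq:sum} we obtain,
for every $t\in\R$,
\begin{equation}\label{eq:final}
\begin{split}
 \big\||\bx|^{\kappa/2}\,\e^{-itH}P_I(H)\psi\big\|^2
 &=\sum_{j\in\Z}\big\|r^{\kappa/2}P_I(h_j)\,\e^{-ith_j}\vp_j\big\|^2\\
 &\le4c_\kappa\sum_{j\in\Z}R_j^\kappa\norm{\vp_j}^2 .
\end{split}
\end{equation}
Since $R_j\le R(1+|j|)$, this gives \eqref{eq:main} with
$C=4c_\kappa R^\kappa$.
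\end{proof}

\begin{remark}
The bound \eqref{eq:final} and the two lemmas below hold for any radii
$R_j\ge1$ satisfying \eqref{eq:mass}. If $|A|-|V|\ge cr^\alpha$ for large
$r$, with $c,\alpha>0$, one may take $R_j=R(1+|j|)^{1/(1+\alpha)}$ with $R$
large, because then $|m_j|/r\le R^{-1-\alpha}r^\alpha$ for $r\ge R_j$. The
exponent on the right of \eqref{eq:main} thus improves to
$\kappa/(1+\alpha)$. This is the exponent found in \cite{CPS} for power-like
$A$.
\end{remark}

\section{Lower bound on $\tau_j$ at large radii}\label{sec:lower}

The next lemma is the familiar anticommutator argument for the mass gap of a
Dirac operator, applied to a variable mass.

\begin{lemma}\label{lem:lower}
Let $j\in\Z$, and let $v\in H^1(\R^+,\C^2)$ have compact support contained in
$[R_j,\infty)$. Then
\begin{equation*}
 \norm{\tau_jv}\ge(E+1)\norm{v}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:mass} the continuous function $A$ has no zero in $[R_j,\infty)$,
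so it has a constant sign $s\in\{-1,1\}$ there. From
$\sigma_1\sigma_2=i\sigma_3$ we get
\begin{equation*}
 \sigma_1\tau_j=\sigma_3\partial_r+A-\frac{m_j}{r}+V\sigma_1 .
\end{equation*}
The derivative does not contribute to $\Re\scal{v,\sigma_1\tau_jv}$, since
\begin{equation*}
 2\Re\scal{v,\sigma_3v'}=\int_0^\infty\big(|v_1|^2-|v_2|^2\big)'\,\dd r=0 .
\end{equation*}
As $\sigma_1$ is unitary, the Cauchy--Schwarz inequality and \eqref{eq:mass}
yield
\begin{equation*}
 \norm{v}\,\norm{\tau_jv}\ge s\Re\scal{v,\sigma_1\tau_jv}
 \ge\int_{R_j}^\infty\Big(|A|-\frac{|m_j|}{r}-|V|\Big)|v|^2\,\dd r
 \ge(E+1)\norm{v}^2 .\qedhere
\end{equation*}
\end{proof}

\section{Exponential decay of spectral projections of $h_j$}\label{sec:decay}

We combine two known ideas. The first is to apply an exterior lower bound to
a weighted function and to absorb the derivative of the weight. This is
Agmon's method \cite{Agmon}, in the form given by Yafaev \cite{Yafaev} for a
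single eigenfunction of a first-order system. The second is the
operator-norm argument with which Davis and Kahan \cite[Section~5]{DK} bound
solutions of Sylvester's equation. It lets us replace the eigenvalue equation
by the invariance of the range of $P_I(h_j)$ under $h_j$. No result of these
works is used.

\begin{lemma}\label{lem:decay}
For every $j\in\Z$ we have $\norm{\e^{d_j/2}P_I(h_j)}\le2$.
\end{lemma}

\begin{proof}
Write $P=P_I(h_j)$. For $L>R_j$ define
\begin{equation*}
 \varrho_L(r):=\big(\min\{r-R_j,\,L-r\}\big)_+,\qquad
 w:=\e^{\varrho_L/2}-1 .
\end{equation*}
The function $w$ is Lipschitz, vanishes outside $[R_j,L]$, and satisfies
$|w'|\le\frac12(w+1)$ almost everywhere. In particular, the operator norm
$M:=\norm{wP}$ is finite. We claim that $M\le1$.

Let $u=P\phi$ with $\norm{\phi}\le1$. By the spectral theorem,
$u\in\mathcal{D}(h_j)$, $h_ju=Ph_ju$ and $\norm{h_ju}\le E$. Therefore
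\begin{equation}\label{eq:two}
 \norm{w\,h_ju}\le EM,\qquad
 \norm{w'u}\le\tfrac12\big(\norm{wu}+\norm{u}\big)\le\tfrac12(M+1).
\end{equation}
Testing against $C_0^\infty(\R^+,\C^2)$ and using the symmetry of $h_j$, we
see that $\tau_ju=h_ju$ as distributions. The coefficients of $\tau_j$ are
locally bounded on $\R^+$, so this equation gives
$u\in H^1_{\mathrm{loc}}(\R^+,\C^2)$. Hence Lemma~\ref{lem:lower} applies to
$v=wu$, and by \eqref{eq:two}
\begin{equation*}
 (E+1)\norm{wP\phi}\le\norm{\tau_j(wu)}
 =\norm{w\,h_ju-i\sigma_2w'u}\le EM+\tfrac12(M+1).
\end{equation*}
Taking the supremum over $\phi$ gives $(E+1)M\le EM+\frac12(M+1)$, that is,
$M\le1$.

It follows that $\norm{\e^{\varrho_L/2}P\phi}\le M+1\le2$ whenever
$\norm{\phi}\le1$. As $L\to\infty$ the functions $\varrho_L$ increase
pointwise to $d_j$, and monotone convergence finishes the proof.
\end{proof}

\end{document}
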